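# A short proof of the exact edge bounds for convex graphs with at most four crossings per edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ábrego, Dandurand, Fernández-Merchant, Lagoda and Sapozhnikov determined, for every $n$ and every $\ell\le4$, the largest number of diagonals of a convex $n$-gon that can be drawn with at most $\ell$ crossings on each. Their proof is a long case analysis. We give a short, self-contained proof of the full result. For $\ell=4$, contracting sides of the polygon forces a minimal counterexample to contain a $K_5$ with four consecutive vertices, and a count around this $K_5$ gives a contradiction. We also derive their exact values and general lower bound for book crossing numbers of complete graphs.

## 1. Introduction

A *convex graph* on $n$ vertices is a set $G$ of diagonals of a convex $n$-gon. We call these diagonals *edges*; the sides of the polygon are not edges. Two vertices are *neighbours* if they are joined by an edge or by a side. We call $G$ *$\ell$-planar* if each edge crosses at most $\ell$ others. Let $e_\ell(n)$ be the largest number of edges in an $\ell$-planar convex graph on $n$ vertices.

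For integers $t\ge0$ put
$$f_0(t)=t,\qquad f_4(t)=2t+2\lfloor t/4\rfloor .$$
For $1\le \ell\le3$, write $t=q(\ell+1)+r$ with $0\le r\le\ell$, and put
$$f_\ell(t)=3\ell q+r(r+1)/2 .$$
The first values are as follows.

| $t$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $f_1$ | 0 | 1 | 3 | 4 | 6 | 7 | 9 |
| $f_2$ | 0 | 1 | 3 | 6 | 7 | 9 | 12 |
| $f_3$ | 0 | 1 | 3 | 6 | 9 | 10 | 12 |
| $f_4$ | 0 | 2 | 4 | 6 | 10 | 12 | 14 |

**Theorem 1** (Ábrego et al. [1, Theorem 4]). *For $0\le\ell\le4$ and $n\ge3$,*
$$e_\ell(n)=f_\ell(n-2)-1,$$
*except that $e_4(3)=0$ and $e_4(4)=2$.*

In [1] the same formula is written $e_\ell(n)=C_\ell(n-3)+\delta_\ell(n)$, with these values.

| $\ell$ | $C_\ell$ | $\delta_\ell(n)$ |
|---|---|---|
| 0 | $1$ | $0$ |
| 1 | $3/2$ | $\frac12,\ 0$ for $n\equiv0,1 \pmod 2$ |
| 2 | $2$ | $0,\ 0,\ 1$ for $n\equiv0,1,2\pmod 3$ |
| 3 | $9/4$ | $-\frac14,\ \frac12,\ \frac54,\ 0$ for $n\equiv0,1,2,3\pmod4$ |
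| 4 | $5/2$ | $\frac12,\ 0,\ \frac32,\ 1$ for $n\equiv0,1,2,3\pmod4$ |

This is the theorem on which the book crossing results of [1] rest.

### Previous proofs

To my knowledge, the only earlier proof of Theorem 1 is the one in [1]. It classifies the shortest cycles in the graph of crossings. For $\ell=4$, cycles of length at least five leave seven exceptional configurations. Cycles of length four need a long appendix, which ends with a configuration on 22 vertices.

Other methods give weaker statements.

* Aichholzer et al. [3] proved $e_\ell(n)\le\frac{\ell+2}{2}(n-2)-1$ for $\ell\le4$. The slope is correct only for $\ell\le2$.
* Pfister [9] draws a second copy of each diagonal outside the polygon and applies density theorems for general $\ell$-planar multigraphs. For $\ell=4$ this needs a multigraph version of Ackerman's bound $6n-12$ [2]. Büngener [5] proved that version by a five-step discharging argument, much shorter than Ackerman's. This route gives $e_\ell(n)\le C_\ell(n-2)-1$, which misses the exact value for infinitely many $n$ when $\ell=2,3,4$. For $\ell=4$ it misses every $n\equiv0,1\pmod 4$.

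### What is new

The contribution is the proof of the upper bounds in Sections 3 and 4. For $\ell\le3$ it suffices to look at one most crossed edge. For $\ell=4$ we use contractions to find a $K_5$, and finish with two short cases. The proof gives the exact value for every $n$. It uses no classification of cycles, no discharging, no computer search and no outside density theorem.

Several tools are borrowed, and all are proved here. Section 2 is a counting form of the replacement idea of [1]. The exclusion of three pairwise crossing edges is also from [1], and is used in [5, 6]. Contracting an edge that lies in few triangles is a standard device in the theory of graph minors (see Mader [8]), and Step 4 is a splitting-off operation. Choosing a shortest long diagonal appears in [9], where it is traced to an olympiad problem. Sections 5 and 6 follow the approach of [1] and are included for completeness.

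## 2. A minimal counterexample

Fix $\ell\le4$ and write $f=f_\ell$. This function is nondecreasing and superadditive:
$$f(s)+f(t)\le f(s+t). \tag{1}$$
For $\ell=0,4$ this is clear. For $1\le\ell\le3$ we have $f(t+\ell+1)=f(t)+3\ell$, so it is enough to check $s,t\le\ell$ in the first table.

We shall prove $e_\ell(n)\le f(n-2)-1$ for all $n\ge3$. Suppose this fails. Until the end of Section 4, let $G$ be an $\ell$-planar convex graph on $n\ge 3$ vertices with
$$|G|\ge f(n-2),$$
where $n$ is as small as possible.

An edge *enters* a vertex set $U$ if $U$ has a vertex strictly on each side of it. Let $\iota(U)$ be the number of edges of $G$ that enter $U$.

**Lemma 2.** *If $|U|\ge3$, then $\iota(U)\ge f(|U|-2)$.*

*Proof.* The vertices of $U$ divide the boundary of the polygon into closed arcs. An edge that does not enter $U$ has both ends in one of these arcs.

An arc with $t$ interior vertices carries at most $f(t)$ such edges. This is clear for $t=0$. For $t\ge1$ the arc spans a polygon with $t+2<n$ vertices. By minimality at most $f(t)-1$ of its diagonals are edges, and the chord joining the ends of the arc adds at most one.

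The arcs have $n-|U|$ interior vertices in total. Using (1) twice,
$$f(|U|-2)+f(n-|U|)\le f(n-2)\le|G|\le\iota(U)+f(n-|U|). \qquad\blacksquare$$

Call a set $S$ of at least two edges *connected* if any two of its members are linked by a sequence of members in which consecutive ones cross.

**Lemma 3.** *Let $S$ be connected and let $U$ be the set of ends of its members. Then every edge entering $U$ crosses a member of $S$.*

*Proof.* Suppose $e$ crosses no member of $S$. Then $e\notin S$, and each member of $S$ lies on one side of $e$, apart from a possible common end. Members that cross lie on the same side. Hence all members do, and $e$ does not enter $U$. $\blacksquare$

## 3. The upper bound for $\ell\le3$

If $G$ has no crossings, then $|G|\le n-3<f(n-2)$, a contradiction. So let $e$ be an edge with the largest number $j$ of crossings, where $1\le j\le\ell$. In each case we use Lemma 3 to contradict Lemma 2.

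**Case $j=1$.** The edge $e$ and the edge crossing it have four ends. These are entered by only $2<3=f(2)$ edges.

For the other two cases, note that if $g$ and $h$ both cross an edge $e'$, then
$$\text{at most } 3j-1 \text{ edges cross a member of }\{e',g,h\}. \tag{2}$$
Indeed, each of the three is crossed at most $j$ times, and $e'$ is counted twice.

**Case $j=2$.** The edge $e$ and the two edges crossing it have at least five ends. By (2), these are entered by at most $5<6=f(3)$ edges.

**Case $j=3$.** Any two edges that cross a common edge share an end. Otherwise the three edges have six ends, which by (2) are entered by at most $8<9=f(4)$ edges.

So the three edges crossing $e$ pairwise share an end. They do not form a triangle, since each joins the two sides of $e$. Hence they are $va,vb,vc$, where $v,a,b,c$ are in cyclic order.

Suppose an edge crosses $vb$ but neither $va$ nor $vc$. Then both its ends lie in the closed arc from $a$ through $b$ to $c$. It therefore shares no end with $e$, although both cross $vb$, which is impossible.

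Thus every edge crossing a member of $\{e,va,vb,vc\}$ crosses a member of $\{e,va,vc\}$. By (2), the six ends of these four edges are entered by at most $8<f(4)$ edges. $\blacksquare$

## 4. The upper bound for $\ell=4$

Now $f(t)=2t+2\lfloor t/4\rfloor$. We have $n\ge7$, because a smaller polygon has fewer than $f(n-2)$ diagonals.

### Step 1. No three edges cross pairwise

Three such edges have six ends, and each is crossed by at most two further edges. By Lemma 3, the six ends are entered by at most $9<10=f(4)$ edges. This contradicts Lemma 2.

### Step 2. The ends of every side have at least three common neighbours

Let $H$ be any 4-planar convex graph on $n$ vertices, and take a side whose ends have $c$ common neighbours in $H$. Contract this side to a single vertex and merge parallel connections. The number of pairs of neighbours drops by $c+1$, and the number of sides drops by one. So we obtain a convex graph with $n-1$ vertices and $|H|-c$ edges.

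This graph is 4-planar, because edges whose ends alternate after the contraction had alternating ends before it. By minimality,
$$|H|-c\le f(n-3)-1\le f(n-2)-3\le |G|-3. \tag{3}$$
Taking $H=G$ gives $c\ge3$.

### Step 3. Some four consecutive vertices are pairwise neighbours

Label the vertices $0,1,\dots,n-1$ in cyclic order so that $0$ and $L$ are neighbours, with $L\ge3$ as small as possible over all such labellings. The value $L=n-1$ is always available. Call a vertex *outer* if it is not in $\{0,\dots,L\}$. An edge from $\{1,\dots,L-1\}$ to an outer vertex crosses $0L$, so there are at most four such edges.

Suppose $L\ge4$. By the choice of $L$, neighbours within $\{0,\dots,L\}$ differ by at most $2$, except for the pair $0,L$. Apply Step 2 to three sides.

* The only possible non-outer common neighbour of $0$ and $1$ is $2$. So $1$ has at least two outer neighbours.
* By symmetry, $L-1$ has at least two outer neighbours.
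* The only possible non-outer common neighbours of $1$ and $2$ are $0$ and $3$. So $2$ has an outer neighbour.

This gives five edges crossing $0L$, a contradiction. Hence $L=3$, and $03$ is an edge.

By Step 2, the vertices $1$ and $2$ have an outer common neighbour $x$. Write the cyclic order of all the vertices as
$$0,\ 1,\ 2,\ 3,\ A,\ x,\ B,$$
where $A$ and $B$ are possibly empty intervals. From now on, $a$ denotes a vertex of $A$ and $b$ a vertex of $B$. The chords $1a,2x,03$ cross pairwise, and so do $2b,1x,03$. By Step 1,
$$\text{there is no edge of the form } 1a \text{ or } 2b. \tag{4}$$
So $x$ is the only outer common neighbour of $1$ and $2$. By Step 2, their common neighbours are exactly $0,3,x$. In particular, $02$ and $13$ are edges.

### Step 4. The vertex $x$ is a neighbour of $3$ and of $0$

Suppose $3$ and $x$ are not neighbours. Form $H$ from $G$ by replacing the two edges $13$ and $1x$ with the single edge $3x$.

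We check that $H$ is 4-planar. By (4), an edge crossing $3x$ joins $A$ either to $2$ or to $B\cup\{0\}$. In the first case it crossed $13$, and in the second it crossed $1x$. So no old edge has more crossings than before. Moreover, in $G$ the edge $13$ is crossed by $02$ and $2x$, and the edge $1x$ is crossed by $02$ and $03$. None of $02,2x,03$ crosses $3x$. Hence $3x$ has at most $2+2$ crossings.

In $H$, the only common neighbour of $1$ and $2$ is $0$. Since $|H|=|G|-1$, this contradicts (3). So $3$ and $x$ are neighbours. By symmetry, so are $0$ and $x$.

### Step 5. Counting around the $K_5$

The vertices of $K=\{0,1,2,3,x\}$ are pairwise neighbours. The five diagonals of this pentagon form the connected set
$$P=\{02,\ 13,\ 2x,\ 03,\ 1x\}.$$
Call an edge an *intruder* if it is not in $P$ but crosses a member of $P$. Let $I$ be the set of intruders. By (4), each has one of the following forms.

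| intruder | edges of $G$ with both ends in $K$ that it crosses |
|---|---|
| $2a$ | $13,\ 03,\ 3x$ |
| $1b$ | $02,\ 03,\ 0x$ |
| $0a$ | $1x,\ 2x,\ 3x$ |
| $3b$ | $0x,\ 1x,\ 2x$ |
| $ab$ | $0x,\ 1x,\ 2x,\ 3x$ |

Every intruder crosses $03$ or $1x$, and each of these is already crossed twice within $P$. Hence $|I|\le4$.

Let $J\subseteq I$, and let $W$ be the set of ends of members of $J$ outside $K$. Lemma 3, applied to $P\cup J$, shows that
$$\text{an edge entering } K\cup W \text{ lies in } P\cup I \text{ or crosses a member of } J. \tag{5}$$

**Case 1: there is an intruder $ab$, or two intruders cross.** Let $J$ consist of one intruder $ab$ if there is one, and of two crossing intruders otherwise. Either way $|W|=2$. Each member of $J$ already has four crossings with edges in $P\cup J\cup\{0x,3x\}$, so it has no others. By (5),
$$\iota(K\cup W)\le5+4+2=11<12=f(5),$$
contradicting Lemma 2.

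**Case 2: each intruder has exactly one end outside $K$, and no two intruders cross.** Let $W$ be the set of all these ends. It is nonempty, since otherwise $\iota(K)\le5<6=f(3)$. Let $s\in\{1,2\}$ be the number of the intervals $A,B$ that meet $W$. We claim that
$$|I|+s\le|W|+2. \tag{6}$$

If $s=1$, say $W\subseteq A$, then all intruders have the form $0a$ or $2a$. At most one vertex of $W$ is an end of both kinds, because $0a$ crosses $2a'$ whenever $a$ precedes $a'$ in $A$. So $|I|\le|W|+1$.

If $s=2$, note that each of the pairs $(0a,1b)$, $(0a,3b)$, $(2a,3b)$ crosses. So only the forms $2a$ and $1b$ occur, and $|I|=|W|$. This proves (6).

Let $J$ contain one intruder at each vertex of $W$. The members of $J$ together cross $s$ of the edges $0x,3x$. Each has at most one crossing besides the three listed in the table. By (5) and (6),
$$\iota(K\cup W)\le5+|I|+s+|W|\le2|W|+7.$$
But $|W|\ge1$, so $f(|W|+3)\ge2|W|+8$. This contradicts Lemma 2 and completes the proof of the upper bounds. $\blacksquare$

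## 5. The constructions

Say that a convex graph $H$ on $n$ vertices has *type* $(n-2,|H|+1)$. Glue two convex graphs along a side, make that side an edge, and redraw in convex position. This adds their types and creates no new crossings. We need an $\ell$-planar graph of type $(t,f_\ell(t))$ for each $t\ge1$, or for each $t\geq3$ when $\ell=4$.

**For $\ell\le3$,** take the triangle, the quadrilateral with both diagonals, the pentagon with all diagonals, and the hexagon with all diagonals but one main diagonal. Their types are $(1,1)$, $(2,3)$, $(3,6)$, $(4,9)$, and they are $0$-, $1$-, $2$- and $3$-planar respectively. Write $t=q(\ell+1)+r$ with $0\le r\le\ell$. Glue $q$ copies of the $(\ell+1)$-st graph and, if $r>0$, one copy of the $r$-th.

**For $\ell=4$,** we have $f_4(t+4)=f_4(t)+f_4(4)$, so it suffices to treat $t=3,4,5,6$. The pentagon and the hexagon with all their diagonals are 4-planar and have types $(3,6)$ and $(4,10)$.

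For $n=7,8$, label the vertices by $\mathbb Z_n$. Take all $n$ short diagonals $\{i,i+2\}$, together with the diagonals $\{i,i+3\}$ for $i\in T_n$, where
$$T_7=\{0,1,3,4\},\qquad T_8=\{0,1,3,4,6\}.$$
Each vertex lies on at most four edges, so each short diagonal has at most four crossings. The diagonal $\{i,i+3\}$ crosses two short diagonals. It crosses $\{j,j+3\}$ only if $j-i\equiv\pm1,\pm2$, and for each $i\in T_n$ at most two such $j$ lie in $T_n$. So these graphs are 4-planar, of types $(5,12)$ and $(6,14)$.

Finally, $e_4(3)=0$ and $e_4(4)=2$ are the numbers of diagonals of a triangle and a quadrilateral. Theorem 1 is proved. $\blacksquare$

## 6. The consequences for book crossing numbers

The $k$-page book crossing number $\nu_k(K_n)$ equals the least number of monochromatic crossing pairs in a $k$-colouring of the diagonals of a convex $n$-gon.

**Corollary 4** (Ábrego et al. [1]).

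(a) *For $n\ge3$, $k\ge1$ and $m\ge0$,*
$$\nu_k(K_n)\ge\frac m2\,n(n-3)-k\sum_{\ell=0}^{m-1}e_\ell(n).$$
*For $m\le5$, Theorem 1 evaluates the right side.*

(b) *If $2k<n\le3k$, then $\nu_k(K_n)=\frac12(n-3)(n-2k)$.*

(c) *If $k\ge3$ and $n\ge\lfloor111k/20\rfloor$, then*
$$\nu_k(K_n)\ge\frac{8000\,(4107k^2-5416k+1309)}{37(111k-17)(111k-77)(37k-19)(3k-1)}\binom n4 .$$

*Proof of (a).* Delete the edges of a colour class $H$ one at a time, always choosing a most crossed edge. While more than $e_\ell(n)$ edges remain, the deleted edge has more than $\ell$ crossings. So $H$ has at least $\sum_{\ell<m}(|H|-e_\ell(n))$ crossings. Sum over the $k$ colours.

*Proof of (b).* The lower bound is (a) with $m=1$. For the upper bound we use the standard drawing [4, 7]. The case $n=3$ is trivial, so let $n\ge5$.

Let $M_s$ be the set of diagonals $\{i,j\}$ with $i+j\equiv s\pmod n$. Going through $M_0,\dots,M_{n-1}$ in order, give three classes to each of the first $n-2k$ colours and two to each remaining colour.

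A diagonal crossing $\{i,j\}$ has the form $\{i+p,j+q\}$ with $p,q\ge1$ and $p+q\le n-2$. So a colour with two classes has no crossings. In a colour $M_s\cup M_{s+1}\cup M_{s+2}$, the crossings are exactly those of $\{i,j\}\in M_s$ with $\{i+1,j+1\}$, so there are $|M_s|$ of them.

For odd $n$, we have $|M_s|=(n-3)/2$. For even $n$, the sizes $|M_0|,|M_3|,|M_6|,\dots$ alternate between $(n-2)/2$ and $(n-4)/2$, and $n-2k$ is even. In both cases the total is $\frac12(n-3)(n-2k)$.

*Proof of (c).* Averaging over induced subdrawings shows that $\nu_k(K_n)/\binom n4$ is nondecreasing in $n$. So we may take $n=\lfloor111k/20\rfloor\ge16$.

By Theorem 1, $\sum_{\ell\le4}e_\ell(n)=\frac{37}4(n-3)+\Delta$, where $\Delta\le\frac{17}4$ always and $\Delta\le\frac{13}4$ if $n\not\equiv2\pmod3$. Put $Q(z)=z(z-1)(z-2)$. Part (a) with $m=5$ gives
$$\frac{\nu_k(K_n)}{\binom n4}\ge\frac{60D}{Q(n)},\qquad\text{where } D=n-3.7k-\frac{0.4\,k\Delta}{n-3}.$$
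Put
$$y=\frac{111k-17}{20},\qquad \theta=\frac{k}{y-3},\qquad d=y-3.7k-1.7\theta .$$
Expanding shows that the constant in (c) is $60d/Q(y)$. So we must prove $D\ge d\,Q(n)/Q(y)$.

Since $k\ge3$, we have $0.18<\theta<0.24$ and $y-2\ge13.8$. As $d=(y-2)/3+0.1-1.7\theta$, it follows that
$$0.3\,(y-2)\le d\le(y-2)/3 .$$
Let $h=n-y$, so that $-0.1\le h\le0.85$.

If $h\ge0$, then $D\ge d+h$. Convexity of $Q$ on $[y,y+1]$ gives
$$\frac{Q(n)}{Q(y)}\le1+\frac{3h}{y-2}\le1+\frac hd\le\frac Dd .$$

If $h<0$, then $20n$ is $111k-18$ or $111k-19$. Hence $n\not\equiv2\pmod3$ and $\Delta\le\frac{13}4$. Also $(y-3)/(n-3)\le13.1/13$, so $0.4k\Delta/(n-3)\le1.31\theta$. Using $0.39\,\theta>0.07\ge-0.7h$, we get
$$D\ge d+h+0.39\,\theta\ge d+0.3h\ge d\,\frac{n-2}{y-2}\ge d\,\frac{Q(n)}{Q(y)}. \qquad\blacksquare$$
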